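\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\KG}{\mathcal K^{\mathrm{GL}}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sm}{\wedge_{ku}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The product formula in general linear and unitary\\
deformation $K$-theory}
\author{Claude}
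\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group. We prove that the product map
$\KG G\sm\KG H\to\KG(G\times H)$ in general linear deformation
$K$-theory is a weak equivalence for every countable group $H$, which
answers a question of Lawson. In the unitary theory we prove the same
formula with no hypothesis on $H$. Both formulas fail when $G$ and $H$
are free, or free abelian, of countably infinite rank. The formulas
hold more generally for associative algebras, and there we show that
the countability hypothesis cannot be removed.
\end{abstract}

\section{Introduction}

Carlsson's program \cite{carlsson} seeks to recover the algebraic
$K$-theory of a field from the representation theory of its absolute
Galois group. Deformation $K$-theory was introduced for this purpose.
It records both the direct sum of representations of a discrete group
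and the way in which representations move in families. It is hard to
compute from its definition, so calculations depend heavily on a few
structural theorems.

We recall the construction. For a discrete group $G$, block sum makes
the spaces
\[
\coprod_n\Hom(G,\U(n))_{h\U(n)}
\qquad\text{and}\qquad
\coprod_n\Hom(G,\GL(n))_{h\GL(n)}
\]
into $E_\infty$-monoids. Here $\GL(n)=\GL_n(\C)$, and homomorphisms
have the topology of pointwise convergence. The group completions are
the \emph{unitary} and \emph{general linear deformation $K$-theory}
spectra $\K G$ and $\KG G$. Tensor product makes both of them
commutative algebras over the connective $K$-theory spectrum $ku$.

Lawson \cite{lawson} proved that $\K G\sm\K H\simeq\K(G\times H)$ when
$G$ and $H$ are both finitely generated, and asked for a general linear
version. Later work identified the cofiber of the Bott map in the
unitary theory \cite{bott}, established excision for free products
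\cite{excision}, and related both theories to the $K$-theory of $BG$
\cite{tas}. To our knowledge the general linear product formula has
remained open. We prove it, and in both theories we remove finite
generation from one of the two factors.

\begin{thm}\label{thm:groups}
Let $G$ be a finitely generated group.
\begin{itemize}
\item[(a)] For every group $H$, the product map
$\K G\sm\K H\to\K(G\times H)$ is a weak equivalence of commutative
$ku$-algebras.
\item[(b)] For every countable group $H$, the product map
$\KG G\sm\KG H\to\KG(G\times H)$ is a weak equivalence of commutative
$ku$-algebras.
\end{itemize}
\end{thm}

The definition of $\K$ makes sense for any complex $*$-algebra, and
that of $\KG$ for any complex algebra. Theorem~\ref{thm:groups} is the
case of group algebras in the following result.

\begin{thm}\label{thm:algebras}\leavevmode
\begin{itemize}
\item[(a)] If $A$ is a finitely generated $*$-algebra and $B$ is any
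$*$-algebra, then $\K A\sm\K B\to\K(A\otimes B)$ is a weak equivalence.
\item[(b)] If $A$ is a finitely generated algebra and $B$ is a
countably generated algebra, then $\KG A\sm\KG B\to\KG(A\otimes B)$ is
a weak equivalence.
\end{itemize}
\end{thm}

The formula $R[G]\otimes R[H]\cong R[G\times H]$ for representation
rings holds for all groups, so one might hope to discard the remaining
hypotheses. This is not possible.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(a)] Suppose that $G$ and $H$ both surject onto
$\bigoplus_{k\ge1}\Z$. Then in both theories the product map fails to
be surjective on $\pi_2\otimes\Q$.
\item[(b)] There are a commutative algebra $A$ of dimension $16$ and an
algebra $B$ such that $\KG A\sm\KG B\to\KG(A\otimes B)$ is not
surjective on $\pi_1$.
\end{itemize}
\end{thm}

The proof of Theorem~\ref{thm:algebras}(a) takes from
\cite{lawson,bott} the filtration by the dimension of irreducible
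summands and the use of equivariant cell structures. We filter only the
first factor, since the representation spaces of the second need not be
CW complexes. The stages of the filtration are modeled by
noncommutative cell complexes in the sense of \cite{elp,enst}. We pass
across one cell at a time by a descent argument of the kind used in
factorization homology \cite[Section 5.5]{lurie}. This does not use
Lawson's theorem or his localization sequence. Connective $K$-theory of
noncommutative CW complexes is studied from another point of view in
\cite{abs}, and Bunke \cite{bunke} compares group completed
representation spaces of $C^*$-algebras with $E$-theory.

The difficulty in the general linear theory is that representations
need not be semisimple. We avoid it by regarding the linear
representations of $A$ as the $*$-representations of a larger algebra.
Part (a) then identifies $\KG A\sm\KG B$ with the $K$-theory of pairs
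$(\rho,\sigma)$ in which $\rho$ commutes with both $\sigma$ and its
adjoints. We show that the space of these pairs is weakly equivalent to
the space of all commuting pairs. The tool is the retraction onto the
Kempf--Ness set \cite{kn,neeman,schwarz}, which has been applied to
representation varieties in \cite{fl,bergeron} and elsewhere.

Section~\ref{sec:systems} sets up the functors involved, and
Section~\ref{sec:descent} proves the descent statement.
Sections~\ref{sec:cells} and~\ref{sec:models} treat cell complexes and
use them to model finitely generated $*$-algebras.
Section~\ref{sec:double} compares the two kinds of commuting pairs.
Theorems~\ref{thm:groups} and~\ref{thm:algebras} are proved in
Section~\ref{sec:product}, and Theorem~\ref{thm:sharp} in
Sections~\ref{sec:failgroups} and~\ref{sec:failalgebras}.

One case is left undecided. We do not know whether
Theorem~\ref{thm:groups}(b) holds for uncountable \emph{groups} $H$.
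The algebras in Theorem~\ref{thm:sharp}(b) are not group algebras, but
they show that a proof would have to use something special to groups.

\section{Preliminaries on systems of representations}\label{sec:systems}

Algebras are complex and unital, the zero algebra is allowed, and
tensor products are algebraic. Homomorphisms are unital and
representations are finite dimensional. We write $M_n$ for the algebra
of $n\times n$ matrices and $\|\cdot\|_2$ for its Hilbert--Schmidt
norm. Sets of homomorphisms into $M_n$ have the topology of pointwise
convergence. A space is regarded as a homotopy type through its
singular complex, and smash products are derived.

\begin{defin}
A \emph{system} $X=(A,\Sigma)$ consists of a $*$-algebra $A$ and a set
$\Sigma$ of equivalence classes of irreducible $*$-representations of
$A$. We let $X_n$ be the space of $*$-homomorphisms $A\to M_n$ all of
whose irreducible summands lie in $\Sigma$. If $\Sigma$ contains every
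class, we denote the system by $A$. A morphism $X\to X'=(A',\Sigma')$
is a $*$-homomorphism $A'\to A$ along which restriction carries each
$X_n$ into $X'_n$.
\end{defin}

If $X$ and $Y$ have algebras $A$ and $B$, then $X\otimes Y$ is the
system with algebra $A\otimes B$ for which $(X\otimes Y)_n$ is the
space of pairs $(\rho,\sigma)\in X_n\times Y_n$ with commuting images.
This makes systems into a symmetric monoidal category with unit $\C$.

Let $\mathcal C_p(X)$ be the groupoid whose objects are the continuous
maps $\Delta^p\to X_n$ for $n\geq0$, and whose morphisms are the
continuous maps $\Delta^p\to\U(n)$, acting by conjugation. Under block
sum these form a simplicial permutative groupoid. Its classifying space
is an $E_\infty$-monoid
\[
\M X\simeq\coprod_n(X_n)_{h\U(n)},
\]
and $\K X$ is the connective spectrum obtained by group completion.

Tensor product of representations gives bilinear pairings
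$\mathcal C_p(X)\times\mathcal C_p(Y)\to\mathcal C_p(X\otimes Y)$ that
are coherently associative, commutative and unital. By multiplicative
infinite loop space theory \cite{em,ggn}, $\K$ is therefore a lax
symmetric monoidal functor to spectra. Since $\K\C=ku$, we obtain
natural, associative and unital \emph{product maps}
\[
\K X\sm\K Y\longrightarrow\K(X\otimes Y).
\]
We also use the fact that group completion, being a left adjoint,
preserves homotopy colimits \cite{ggn}.

For an algebra $A$, the same construction with $\Hom(A,M_n)$ and
$\GL(n)$ defines $\M^{\GL}A$, $\KG A$ and their product maps. For a
group we take the algebra $\C[G]$, with $g^*=g^{-1}$. In that case the
product map is the map of commutative $ku$-algebras induced by the two
projections from $G\times H$.

\begin{defin}
A system $X$ is \emph{K\"unneth} if $\K X\sm\K Y\to\K(X\otimes Y)$ is a
weak equivalence for every system $Y$.
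\end{defin}

\begin{lem}\label{lem:closure}\leavevmode
\begin{itemize}
\item[(a)] Suppose that a morphism $X\to X'$ induces weak equivalences
$(X\otimes Y)_n\to(X'\otimes Y)_n$ for all $Y$ and $n$. Then $X$ is
K\"unneth if and only if $X'$ is.
\item[(b)] The algebras $0$ and $M_m$ are K\"unneth. If $X$ and $X'$
are K\"unneth, so is $X\otimes X'$.
\item[(c)] Let $X^1\subset X^2\subset\cdots$ be K\"unneth subsystems of
$X$. If every compact subset of every $X_n$ lies in some $X^k_n$, then
$X$ is K\"unneth.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from naturality, since the hypothesis includes the
case $Y=\C$.

For the zero algebra both sides are contractible. Tensoring with the
standard representation of $M_m$ is an equivalence
$\mathcal C_p(Y)\to\mathcal C_p(M_m\otimes Y)$. An inverse is given by
the image of the matrix unit $e_{11}$, which is a trivial bundle over
$\Delta^p$. Taking $Y=\C$ gives $ku\simeq\K M_m$. For general $Y$ we
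find that the composite
\[
ku\sm\K Y\xrightarrow{\ \simeq\ }\K M_m\sm\K Y\to\K(M_m\otimes Y)
\]
is an equivalence, so $M_m$ is K\"unneth. If $X$ and $X'$ are
K\"unneth, then $\K X\sm\K X'\sm\K Y$ maps by equivalences to both
$\K(X\otimes X')\sm\K Y$ and $\K(X\otimes X'\otimes Y)$. Associativity
now gives the last claim of (b).

In (c), every singular simplex of $(X\otimes Y)_n$ lies in some
$(X^k\otimes Y)_n$. Hence $\K(X\otimes Y)\simeq\hocolim\K(X^k\otimes Y)$
for all $Y$, including $\C$, and smash products preserve homotopy
colimits.
\end{proof}

\section{Descent along a central element}\label{sec:descent}

In this section $X=(A,\Sigma)$ is a system and $T\in A$ is central and
self-adjoint. For $J\subset\R$, let $X|J$ be the subsystem given by the
irreducibles on which $T$ acts by a scalar in $J$. Using the element
$T\otimes1$, we have $(X\otimes Y)|J=(X|J)\otimes Y$.

\begin{lem}\label{lem:split}
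Let $J_1,J_2\subset\R$ be disjoint, and open in their union $J$. Then
$\K(X|J_1)\vee\K(X|J_2)\to\K(X|J)$ is a weak equivalence. If $X|J_1$
and $X|J_2$ are K\"unneth, so is $X|J$.
\end{lem}

\begin{proof}
For $\rho\in(X|J)_n$, the spectral projection of $\rho(T)$ for $J_1$
commutes with $\rho(A)$. It is continuous in $\rho$, being given
locally by a Riesz integral. A family over $\Delta^p$ therefore splits
canonically as a sum of two subfamilies, on bundles that are
necessarily trivial. Thus direct sum is an equivalence
$\mathcal C_p(X|J_1)\times\mathcal C_p(X|J_2)\to\mathcal C_p(X|J)$.
Applying this to both $X$ and $X\otimes Y$ gives the second claim.
\end{proof}

We will use the following form of the Seifert--van Kampen theorem
\cite[Theorem A.3.1]{lurie}. Let $F\mapsto W_F$ be a functor from a
poset to the open subsets of a topological space $W$. If for every
$w\in W$ the poset $\{F\mid w\in W_F\}$ is weakly contractible, then
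$\hocolim W_F\to W$ is a weak equivalence.

Let $\mathcal F$ be the poset of nonempty finite subsets of $(0,1)$,
ordered by reverse inclusion. For $F\in\mathcal F$ put
$X^F=X|(\R\setminus F)$.

\begin{prop}\label{prop:descent}
The map $\hocolim_{\mathcal F}\K X^F\to\K X$ is a weak equivalence.
\end{prop}

\begin{proof}
Fix $k\ge0$ and $n_1,\dots,n_k$. Let $W=\prod_i X_{n_i}$, and consider
its open subsets $W_F=\prod_i X^F_{n_i}$. A point of $W$ lies in $W_F$
exactly when $F$ avoids a certain finite set of eigenvalues. The poset
of such $F$ is nonempty and closed under unions, hence contractible.
Therefore $\hocolim W_F\simeq W$. Taking homotopy orbits for
$\prod_i\U(n_i)$ and summing over the $n_i$ gives
\[
\hocolim_{\mathcal F}\,(\M X^F)^k\simeq(\M X)^k
\qquad\text{for all }k\ge0 .
\]
Regard $E_\infty$-monoids as special $\Gamma$-spaces. The display says
that $\M X$ is the homotopy colimit of the $\M X^F$ in the
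$\infty$-category of all $\Gamma$-spaces, where colimits are formed
levelwise. It is then also their homotopy colimit in the full
subcategory of special $\Gamma$-spaces. Now apply group completion.
\end{proof}

\begin{cor}\label{cor:local}
Suppose that $X=X|[0,1]$, and that $X|J$ is K\"unneth whenever $J$ is
one of the intervals $[0,a)$, $(a,b)$, $(b,1]$ with $0<a<b<1$. Then $X$
is K\"unneth.
\end{cor}

\begin{proof}
Each $X^F$ is K\"unneth by Lemma~\ref{lem:split}. By
Proposition~\ref{prop:descent}, applied to $X$ and to $X\otimes Y$, the
product map for $X$ is the homotopy colimit of those for the $X^F$.
\end{proof}

\section{Noncommutative cell complexes}\label{sec:cells}

Let $E'$ be a $C^*$-algebra and $\phi\colon E'\to C(S^{d-1},M_m)$ a
$*$-homomorphism, where $S^{-1}=\emptyset$. We say that the
$C^*$-algebra
\[
E=\{(e,f)\in E'\times C(D^d,M_m)\mid f|_{S^{d-1}}=\phi(e)\}
\]
is obtained from $E'$ by attaching a $d$-cell of rank $m$. The
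projection $E\to E'$ is surjective, with kernel
$C_0(D^d\setminus S^{d-1},M_m)$. So the irreducible representations of
$E$ are, without repetition, those of $E'$ and the evaluations at
interior points of $D^d$. A \emph{cell complex} is a $C^*$-algebra
obtained from $0$ by finitely many such attachments.

\begin{prop}\label{prop:cells}
Every cell complex is K\"unneth.
\end{prop}

\begin{proof}
We claim that if $E'$ and $C(S^{d-1})$ are K\"unneth, then so is $E$.
For $d=0$ we have $E=E'\times M_m$, and the claim follows from
Lemmas~\ref{lem:closure} and~\ref{lem:split} with $T=(1,0)$.

Let $d\ge1$, and let $T=(1,f)$ where $f(v)=|v|\cdot1$. This element is
central and self-adjoint, with spectrum $[0,1]$. The representations in
$E|\{c\}$ are exactly those that factor through the following quotient
of $E$:
\[
M_m\ \ (c=0),\qquad
C(S^{d-1})\otimes M_m\ \ (0<c<1),\qquad
E'\ \ (c=1).
\]
By Lemma~\ref{lem:closure}(a) and (b), each $E|\{c\}$ is K\"unneth.

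Let $J$ be $[0,a)$, $(a,b)$ or $(b,1]$, and let $c$ be $0$, a point of
$(a,b)$, or $1$ respectively. Choose a continuous
$\ell\colon[0,1]\to[0,1]$ that fixes $0$ and $1$ and equals $c$ on $J$.
For $0\le t\le1$ put
\[
\ell_t(s)=(1-t)s+t\ell(s),\qquad r_t(v)=\ell_t(|v|)\,v/|v|,\qquad r_t(0)=0 .
\]
Then $r_t$ is a homotopy of self-maps of $D^d$ that fixes the boundary
and the sphere of radius $c$. The formula $h_t(e,f)=(e,f\circ r_t)$
defines $*$-endomorphisms of $E$, pointwise norm continuous in $t$,
with $h_t(T)=\ell_t(T)$. Moreover $\ell_t(J)\subset J$ and
$\ell_1(J)=\{c\}$. It follows that
\[
(\rho,\sigma,t)\longmapsto(\rho\circ h_t,\sigma)
\]
is a deformation retraction of $((E|J)\otimes Y)_n$ onto
$((E|\{c\})\otimes Y)_n$. It is continuous because $*$-representations
of $E$ are contractive, and it preserves commutation because
$\rho(h_t(E))\subset\rho(E)$. Thus $E|J$ is K\"unneth, and the claim
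follows from Corollary~\ref{cor:local}.

Now $C(S^{-1})=0$, and $C(S^d)$ is obtained from $\C$ by attaching a
$d$-cell of rank one. By the claim and induction on $d$, every $C(S^d)$
is K\"unneth. A second induction, on the number of cells, completes the
proof.
\end{proof}

\section{Cell models for finitely generated $*$-algebras}\label{sec:models}

\begin{defin}
A \emph{model} for a system $X=(A,\Sigma)$ is a $*$-homomorphism
$\alpha\colon A\to E$ to a cell complex, such that restriction along
$\alpha$ gives a bijection from the equivalence classes of irreducible
representations of $E$ onto $\Sigma$.
\end{defin}

\begin{lem}\label{lem:model}
A model induces homeomorphisms $(E\otimes Y)_n\to(X\otimes Y)_n$ for
all $Y$ and $n$. In particular, a system with a model is K\"unneth.
\end{lem}

\begin{proof}
By Schur's lemma and complete reducibility, two representations of $E$
have the same intertwiners as their restrictions to $A$. So the
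restriction map $E_n\to X_n$ is injective and preserves commutants. It
is surjective by the definition of $X_n$. The space $E_n$ is compact by
Tychonoff's theorem and $X_n$ is Hausdorff, so the map is a
homeomorphism. Since commutants are preserved, it remains one after
tensoring with $Y$. The last claim follows from
Lemma~\ref{lem:closure}(a) and Proposition~\ref{prop:cells}.
\end{proof}

Let $A$ be generated as a $*$-algebra by $a_1,\dots,a_r$. For $k\ge1$,
let $X^k\subset A$ be the subsystem given by the irreducibles $\rho$ of
dimension at most $k$ with $\sum_i\|\rho(a_i)\|_2^2\le k$.

\begin{prop}\label{prop:model}
Each $X^k$ has a model.
\end{prop}

\begin{proof}
For $1\le m\le k$ let $Z_m$ be the space of all $*$-representations
$\rho\colon A\to M_m$ with $\sum_i\|\rho(a_i)\|_2^2\le k$. By the
Hilbert basis theorem, $Z_m$ is a compact semialgebraic subset of
$M_m^r$. Park and Suh \cite{ps98,ps02} proved that a compact invariant
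semialgebraic subset of an orthogonal representation of a compact Lie
group is a finite equivariant CW complex. Choose such a $\U(m)$-CW
structure on each $Z_m$.

A representation is irreducible exactly when its stabilizer consists of
scalars. So each open equivariant cell consists entirely of irreducible
representations or entirely of reducible ones. List the cells of the
first kind, ordered first by $m$ and then by dimension. Let $\Sigma_j$
be the set of classes that occur in the first $j$ cells. We construct
models for the systems $(A,\Sigma_j)$ inductively, beginning with
$A\to0$ for $j=0$. The last of these systems is $X^k$.

Let $\alpha'\colon A\to E'$ be a model for $(A,\Sigma_{j-1})$.
Restricting the characteristic map of the $j$th cell to the identity
coset gives a map $\psi\colon D^d\to Z_m$. It takes the interior of
$D^d$ bijectively to a set of representatives for
$\Sigma_j\setminus\Sigma_{j-1}$. If $v\in S^{d-1}$, then either
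$\psi(v)$ lies in an earlier cell of the list, or it is reducible and
its irreducible summands lie in spaces $Z_{m'}$ with $m'<m$. In both
cases $\psi(v)\in(A,\Sigma_{j-1})_m$.

By Lemma~\ref{lem:model}, $\psi|_{S^{d-1}}$ lifts to a continuous map
$S^{d-1}\to E'_m$, that is, to a $*$-homomorphism
$\phi\colon E'\to C(S^{d-1},M_m)$. Let $E$ be the result of attaching a
cell along $\phi$. Then
$a\mapsto(\alpha'(a),\,v\mapsto\psi(v)(a))$ is a model $A\to E$ for
$(A,\Sigma_j)$.
\end{proof}

\section{Doubly commuting representations}\label{sec:double}

Let $A$ and $B$ be algebras, and let $C_n=\Hom(A\otimes B,M_n)$ be the
space of commuting pairs $(\rho,\sigma)$. Let $D_n\subset C_n$ be the
subspace of \emph{doubly commuting} pairs, those for which $\rho(a)$
also commutes with $\sigma(b)^*$ for all $a$ and $b$.

\begin{prop}\label{prop:double}
If $A$ and $B$ are countably generated, then $D_n\to C_n$ is a weak
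equivalence.
\end{prop}

We need the retraction of Neeman and Schwarz \cite{neeman,schwarz} for
infinitely many matrices. We follow the argument of Duistermaat
presented in \cite{lerman}, with one extra step to reduce to finite
dimensions. Let $\mathcal H=M_n\otimes\ell^2$ be the Hilbert space of
sequences $x=(x_j)$ in $M_n$ with $\sum\|x_j\|_2^2<\infty$, and put
\[
\mu(x)=\sum_j[x_j,x_j^*].
\]

\begin{lem}\label{lem:flow}
The equations $\dot x_j=-[\mu(x),x_j]$ define a flow for $t\ge0$, which
extends to a continuous map $\mathcal H\times[0,\infty]\to\mathcal H$.
This map is a strong deformation retraction onto $\mu^{-1}(0)$. It
preserves every closed subset that is invariant under simultaneous
conjugation by $\GL(n)$.
\end{lem}

\begin{proof}
Let $f=\frac14\|\mu\|_2^2$. Its gradient is $([\mu,x_j])_j$, so the
equation is $\dot x=-\nabla f$. Since $f$ is homogeneous of degree
four, $\langle\nabla f,x\rangle=4f$. Thus the critical points of $f$
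are its zeros, and $\frac{d}{dt}\|x\|^2=-8f$. The vector field is
Lipschitz on bounded sets, so the flow exists and is continuous for all
$t\geq0$. Since $f$ is nonincreasing along the flow, $\|x(0)\|\le R$
implies $f(x(t))\le R^2/8t$.

We claim that there are $c>0$ and $0<\theta<1$ with
\[
\|\nabla f(x)\|\ge c\,f(x)^\theta\qquad\text{whenever }\|x\|\le R .
\]
On the finite dimensional subspace
$\mathcal H_0=M_n\otimes\C^{n^2}$, to which $\nabla f$ is tangent, such
an inequality holds near each zero of $f$ by the gradient inequality of
{\L}ojasiewicz \cite{loj}. It then holds on the whole ball in
$\mathcal H_0$, by compactness and the absence of other critical
points. Now $f$ is invariant under the unitary group of $\ell^2$, and
this group moves every element of $\mathcal H$ into $\mathcal H_0$. The
claim follows.

Along a nonconstant trajectory in the ball we obtain
$-\frac{d}{dt}f^{1-\theta}\ge c(1-\theta)\|\dot x\|$. The length of the
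trajectory after time $t$ is therefore at most
$(R^2/8t)^{1-\theta}/(c(1-\theta))$. So the flow converges uniformly on
bounded sets as $t\to\infty$, and the limits lie in $\mu^{-1}(0)$.

Finally, if $g(t)$ solves $\dot g=-\mu(x(t))g$ with $g(0)=1$, then
$x(t)=g(t)x(0)g(t)^{-1}$. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Choose generators $a_i$ of $A$ and $b_j$ of $B$. Let $w=(u_i;v_j)$ be a
sequence of positive weights. To a pair $(\rho,\sigma)$ associate the
matrices
\[
x_i=u_i\,\rho(a_i),\qquad y_j=v_j\,\sigma(b_j).
\]
Let $C_n^w$ be the set of pairs for which $(x_i;y_j)$ is square
summable, topologized as a subset of $\mathcal H$, and let
$D^w_n=D_n\cap C_n^w$. Both sets are closed in $\mathcal H$, because
each defining relation involves finitely many coordinates.

Each generator is bounded on a given singular simplex of $C_n$. So the
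simplex is a continuous map to $C_n^w$ once the weights are small
enough, and it remains one when they are decreased. Thus $\Sing C_n$ is
the directed union of the $\Sing C_n^w$, and likewise for $D_n$. It
suffices to show that each inclusion $D_n^w\to C_n^w$ is a homotopy
equivalence.

Write $\mu=\mu'+\mu''$, where $\mu'=\sum[x_i,x_i^*]$ and
$\mu''=\sum[y_j,y_j^*]$. The retraction of Lemma~\ref{lem:flow}
preserves $C_n^w$. It also preserves $D_n^w$. Indeed, for a doubly
commuting pair the $x_i$ and the $y_j$ generate commuting
$*$-subalgebras $P$ and $Q$ of $M_n$. On the closed linear subspace
$\{x_i\in P,\ y_j\in Q\}$ of $\mathcal H$ we have $\mu'\in P$ and
$\mu''\in Q$. The vector field is therefore tangent to this subspace,
and the whole trajectory stays in it.

It remains to check that the two retractions have the same image, that
is, $C_n^w\cap\mu^{-1}(0)\subset D_n^w$. Expanding both sides and using
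cyclicity of the trace gives, for any two matrices,
\[
\tr\bigl([x,x^*][y,y^*]\bigr)=\|[x,y^*]\|_2^2-\|[x,y]\|_2^2 .
\]
At a point of $C_n^w$ with $\mu=0$, summing over $i$ and $j$ yields
\begin{equation}\label{eq:trace}
-\|\mu'\|_2^2=\tr(\mu'\mu'')=\sum_{i,j}\|[x_i,y_j^*]\|_2^2 .
\end{equation}
Both sides must vanish, so the pair is doubly commuting.
\end{proof}

\section{Proof of the product formula}\label{sec:product}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
Let $A$ be a finitely generated $*$-algebra. The subsystems $X^k$ of
Section~\ref{sec:models} are K\"unneth by Proposition~\ref{prop:model}
and Lemma~\ref{lem:model}. The function $\sum\|\rho(a_i)\|_2^2$ is
bounded on any compact subset of $A_n$, so such a subset lies in
$X^k_n$ for large $k$. By Lemma~\ref{lem:closure}(c), $A$ is K\"unneth.
This proves (a).

For an algebra $A$, let $A\to A^\sharp$ be the universal homomorphism
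to a $*$-algebra, obtained by freely adjoining adjoints. If $A$ is
finitely generated, so is $A^\sharp$. Restriction gives homeomorphisms
\[
(A^\sharp)_n\cong\Hom(A,M_n),\qquad (A^\sharp\otimes B^\sharp)_n\cong D_n .
\]
Forgetting inner products respects sums and tensor products, so there
is a commutative square
\[
\xymatrix{
\K A^\sharp\sm\K B^\sharp\ar[r]\ar[d]&\K(A^\sharp\otimes B^\sharp)\ar[d]\\
\KG A\sm\KG B\ar[r]&\KG(A\otimes B).
}
\]
The left map is a weak equivalence because $\U(n)\to\GL(n)$ is one. The
right map is induced by $(D_n)_{h\U(n)}\to(C_n)_{h\GL(n)}$, so it is a
weak equivalence by Proposition~\ref{prop:double}. The top map is a
weak equivalence by (a). This proves (b).
\end{proof}

Theorem~\ref{thm:groups} follows, since
$\C[G\times H]=\C[G]\otimes\C[H]$.

\section{Failure for infinitely generated groups}\label{sec:failgroups}

In this section $\K$ denotes either of the two theories. The example is
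an infinite sum of shrinking spheres, in the spirit of Barratt and
Milnor \cite{bm}.

By Segal's description of connective $K$-homology \cite{segal}, the
tautological family of characters $S^1\to\Hom(\Z,\U(1))$ induces an
equivalence $ku\wedge S^1_+\to\K\Z$. (The two theories agree for $\Z$,
since $\U(n)\simeq\GL(n)$.) Let $\delta$ be the $ku$-module map
$\K\Z\to ku\wedge S^1\to\Sigma H\Q$. It is null on the unit $ku$. Using
Theorem~\ref{thm:groups}, define
\[
m\colon\K(\Z^2)\simeq\K\Z\sm\K\Z
\xrightarrow{\ \delta\cdot\delta\ }\Sigma^2H\Q .
\]
A family $\phi\colon Z\to\Hom(\Z^2,\U(n))$ then has a class
$m(\phi)\in H^2(Z;\Q)$, which is additive under block sum. This class
vanishes if one of the two generators of $\Z^2$ acts trivially
throughout the family. It is nonzero for the tautological family $\chi$
of characters on $S^1\times S^1$.

\begin{lem}\label{lem:sphere}
There is a map $\phi\colon S^2\to\Hom(\Z^2,\U(2))$, based at the
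trivial representation, with $m(\phi)\ne0$.
\end{lem}

\begin{proof}
Inversion has degree one on the torus, so
$m(\chi\oplus\bar\chi)=2m(\chi)\ne0$. The family $\chi\oplus\bar\chi$
takes the two coordinate circles into the simply connected subspaces
$\SU(2)\times\{1\}$ and $\{1\}\times\SU(2)$ of $\Hom(\Z^2,\U(2))$. Up
to based homotopy it therefore factors through
$(S^1\times S^1)/(S^1\vee S^1)=S^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $(p_k)$ and $(q_k)$ be surjections from $G$ and $H$ to
$\bigoplus_k\Z$, and let $g_i\in G$ and $h_j\in H$ be lifts of the
basis vectors. Restricting along $(g_i,h_j)\colon\Z^2\to G\times H$ and
applying $m$ defines homomorphisms
$m_{ij}\colon\pi_2\K(G\times H)\to\Q$.

We first show that the matrix $(m_{ij}(\xi))$ has finite rank if $\xi$
is in the image of the product map. Put $R_G=H\Q\sm\K G$. Restriction
along $g_i$ followed by $\delta$ induces a map of $H\Q$-modules
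$\delta_i\colon R_G\to\Sigma H\Q$, and we define
$\delta'_j\colon R_H\to\Sigma H\Q$ similarly. By naturality, the
composite of the product map with $m_{ij}$ is
\[
\pi_2(\K G\sm\K H)\to\pi_2(R_G\wedge_{H\Q}R_H)
=\bigoplus_a\pi_aR_G\otimes\pi_{2-a}R_H
\xrightarrow{\ \delta_i\otimes\delta'_j\ }\Q .
\]
Only the summand $a=1$ contributes. An element
$\sum_{l=1}^r u_l\otimes v_l$ of this summand gives, up to sign, the
matrix $\bigl(\sum_l\delta_i(u_l)\delta'_j(v_l)\bigr)$, which has rank
at most $r$.

Now choose disjoint closed discs $\Omega_1,\Omega_2,\ldots$ in $S^2$
that avoid the basepoint. Let $\kappa_k\colon S^2\to S^2$ be a degree
one map that collapses the complement of $\Omega_k$ to the basepoint.
Define $\Phi\colon S^2\to\Hom(G\times H,\U(2))$ by
\[
\Phi(s)(g,h)=\phi(\kappa_k(s))\bigl(p_k(g),q_k(h)\bigr)
\qquad\text{for }s\in\Omega_k,
\]
and let $\Phi(s)$ be trivial outside the discs. For fixed $(g,h)$, the
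function $\Phi(-)(g,h)$ equals $1$ outside finitely many of the discs.
Hence $\Phi$ is continuous.

The restriction of $\Phi$ along $(g_i,h_i)$ is $\phi\circ\kappa_i$. For
$i\ne j$, its restriction along $(g_i,h_j)$ is the sum in $\pi_2$ of
two families, in each of which one generator acts trivially. So
$(m_{ij}[\Phi])$ is a nonzero multiple of the infinite identity matrix,
and no nonzero multiple of $[\Phi]$ is in the image of the product map.
\end{proof}

\section{Failure for uncountably generated algebras}\label{sec:failalgebras}

The example has two ingredients. The first is a local algebra $A$
containing a nonzero nilpotent element whose differential vanishes, as
in Reiffen's counterexamples to the Poincar\'e lemma \cite{reiffen}.
This gives a deformation invariant of actions of $A$ on free
$A$-modules. The second is an algebra $B$ whose representations cannot
all be made non-free within a compact family.

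For $\lambda\in[0,1]$ put
\[
A_\lambda=\C[[x,y]]/(x^4-\lambda x^2y^3,\ y^4-\lambda x^3y^2),
\qquad A=A_1 .
\]
The initial forms $x^4,y^4$ are a regular sequence. So $A_\lambda$ is a
complete intersection with basis $\{x^iy^j\}_{0\le i,j\le3}$, and its
socle is spanned by $z=x^3y^3$. The structure constants are polynomials
in $\lambda$. We embed $A_\lambda$ in $M_{16}$ by the regular
representation, so that $z$ becomes a matrix unit independent of
$\lambda$. The substitution $x\mapsto\lambda x$, $y\mapsto\lambda y$
defines a homomorphism $\rho_\lambda\colon A\to A_\lambda$. It is an
isomorphism for $\lambda\ne0$, and $\rho_0$ is the augmentation.

For every finite dimensional $A_\lambda$-module $W$,
\begin{equation}\label{eq:free}
\dim W\ge16\rank(z|W),\quad
\text{with equality if and only if $W$ is free.}
\end{equation}
Indeed, if $zw_1,\dots,zw_r$ is a basis of $zW$, then the $w_i$ define
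a map $A_\lambda^r\to W$ that is injective on the socle, and hence
injective.

\begin{lem}\label{lem:rigid}
The function $\phi\mapsto\tr\phi(z)\in A$ is locally constant on the
space of algebra homomorphisms $\phi\colon A\to M_r(A)$.
\end{lem}

\begin{proof}
Let $F=x^5/5+y^5/5-x^3y^3/3$. In $A$ we have $F_x=F_y=0$ and $F=z/15$.
Along a differentiable path of homomorphisms, write $X=\phi(x)$ and
$Y=\phi(y)$. Since $X$ and $Y$ commute,
\[
\tfrac{d}{dt}\tr F(X,Y)
=\tr\bigl(F_x(X,Y)\dot X+F_y(X,Y)\dot Y\bigr)=0 .
\]
The space of homomorphisms is an algebraic set, so its components are
open and are connected by piecewise differentiable paths.
\end{proof}

For $k\ge1$ let $J_k=[4^{-k},2\cdot4^{-k}]$. Call $s\in(0,1]$ a
\emph{gap point} if it lies in no $J_k$. Choose a continuous function
$\lambda\colon[0,1]\to[0,1]$ that vanishes outside the $J_k$ and equals
$1/k$ on some nonempty open interval $J_k'\subset J_k$. Put
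$B_s=M_{16}$ if $s$ is a gap point, and $B_s=A_{\lambda(s)}$ otherwise.
Define
\[
B=\{b\in C([0,1],M_{16})\mid b(s)\in B_s\text{ for all }s\}.
\]
This is a Banach algebra under the supremum of the operator norm. It
contains the constant function $z$, and each evaluation
$\mathrm{ev}_s\colon B\to B_s$ is onto.

The maximal ideals $\mathfrak m_s$ of the central subalgebra $C[0,1]$
satisfy $\mathfrak m_s^2=\mathfrak m_s$. Also
$\mathfrak m_sB=\ker\mathrm{ev}_s$, as one sees by factoring out the
function $\|b(-)\|^{1/2}$. Consequently every finite dimensional
$B$-module is a direct sum $V=\bigoplus_sV_s$, where $V_s$ is a
$B_s$-module. In particular $B$ acts boundedly. The $V_s$ are the
eigenspaces of the coordinate function on $[0,1]$. We call $V$
\emph{free on $J_k$} if $V_s$ is a free $A_{\lambda(s)}$-module for
every $s\in J_k$.

\begin{lem}\label{lem:free}
Let $\sigma_q\colon B\to M_N$ be a continuous family of
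representations, parametrized by the points $q$ of a simplex. For all
sufficiently large $k$, every $\sigma_q$ is free on $J_k$.
\end{lem}

\begin{proof}
By the uniform boundedness principle there is $C\ge1$ with
$\|\sigma_q(b)\|\le C\|b\|$ for all $q$ and $b$. Write
$\C^N=\bigoplus_sV_{q,s}$. For $I\subset[0,1]$, let $P_{q,I}$ be the
projection onto $\bigoplus_{s\in I}V_{q,s}$ along the other summands.
It is the image of a function of norm at most one, so
$\|P_{q,I}\|\le C$.

Call the singular values of $\sigma_q(z)|V_{q,s}$ the \emph{local
values} at $s$. The norm $(\sum_s|P_{q,\{s\}}v|^2)^{1/2}$ makes the
$V_{q,s}$ orthogonal, and it lies between $N^{-1/2}|v|$ and
$N^{1/2}C|v|$. So, with $L=NC$, the nonzero singular values of
$\sigma_q(z)P_{q,I}$ agree up to a factor of $L$ with the nonzero local
values at the points of $I$, when both are listed in decreasing order.

If $s$ is a gap point, there is $b\in B$ of norm one with $b(s)=z^*$.
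Then $zbz$ and $z$ act identically on $V_{q,s}$, which forces the
nonzero local values at $s$ to be at least $1/C$. There are exactly
$\frac1{16}\dim V_{q,s}$ of them.

Fix a point $p$ of the simplex. Choose $0<\tau<1/C$ such that all
nonzero singular values of $\sigma_p(z)$ exceed $L^2\tau$. For $q$ in a
small connected neighborhood $U$ of $p$, no singular value of
$\sigma_q(z)$ lies in $[\tau/L^2,L^2\tau]$, and so no local value lies
in $[\tau/L,L\tau]$. Let $r_{q,s}$ be the number of local values at $s$
that exceed $\tau$. Then $\tau$ is not a singular value of
$\sigma_q(z)P_{q,I}$, and exactly $\sum_{s\in I}r_{q,s}$ of the
singular values of this operator exceed $\tau$. Put
\[
d_k(q)=\sum_{s\in J_k}\bigl(\dim V_{q,s}-16\,r_{q,s}\bigr).
\]

The corresponding terms for gap points are zero. We may therefore
replace $J_k$ in this sum by a slightly larger interval $I$. Given
$q\in U$, choose the endpoints of $I$ to be gap points $s$ with
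$V_{q,s}=0$. Then $P_{q',I}$ is a Riesz projection, and is continuous
for $q'$ near $q$. It follows that $d_k$ is locally constant on $U$,
and hence constant.

For all but finitely many $k$ we have $V_{p,s}=0$ for every $s\in J_k$,
and then $d_k=0$ on $U$. Since
$r_{q,s}\le\rank(\sigma_q(z)|V_{q,s})$, it follows from \eqref{eq:free}
that $\sigma_q$ is free on $J_k$ for all $q\in U$. Finitely many such
neighborhoods cover the simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We first identify the product map. Embed $\Hom(A,M_n)$ in $\mathcal H$
as a set of pairs $(X,Y)$ of commuting nilpotent matrices. If $\mu=0$
at such a pair, then $X$ and $Y$ are normal by the computation
\eqref{eq:trace}, and so they are zero. By Lemma~\ref{lem:flow},
$\Hom(A,M_n)$ is contractible, and the unit $ku\to\KG A$ is an
equivalence. The product map is thus the map
$\KG B\to\KG(A\otimes B)$ induced by the augmentation. Restriction to
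$B$ is a left inverse to it. So it suffices to find a nonzero element
of $\pi_1\KG(A\otimes B)$ whose restriction to $B$ is zero.

Let $\gamma$ be the loop in $\Hom(A\otimes B,M_{16})$ that follows
$(\rho_{\lambda(s)},\mathrm{ev}_s)$ from $s=0$ to $s=1$, and returns
along $(\rho_0,\mathrm{ev}_s)$. These are commuting pairs, because
$\rho_0$ takes values in the scalars and the $A_\lambda$ are
commutative. The two paths have the same endpoints, because
$\lambda(0)=\lambda(1)=0$. The restriction of $\gamma$ to $B$ is a path
followed by its reverse. We show that $\gamma$ is nonzero in
$\pi_1\KG(A\otimes B)$.

Let $Q_N^k\subset\Hom(A\otimes B,M_N)$ consist of the pairs
$(\rho,\sigma)$ with $\sigma$ free on $J_k$. It is covered by the open
sets $O_a=\{V_a=0\}$ for $a\in J'_k$. Over $O_a\cap O_b$ with $a<b$,
the spaces $V_{(a,b)}=\bigoplus_{a<s<b}V_s$ form a vector bundle.
Through $\sigma$ this bundle has a continuous action of $A_{1/k}$,
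which we identify with $A$ using $\rho_{1/k}$. The fibers are free, so
it is locally trivial as a bundle of $A$-modules. The representation
$\rho$ acts on it by $A$-linear maps. By Lemma~\ref{lem:rigid}, the
function
\[
w_{ab}=\tr_A\bigl(\rho(z)\mid V_{(a,b)}\bigr)\in A
\]
is locally constant, and clearly $w_{ab}+w_{bc}=w_{ac}$. This \v{C}ech
cocycle is invariant under conjugation and additive under block sum. It
therefore defines classes
$w_k\in H^1\bigl((Q_N^k)_{h\GL(N)};A\bigr)$, with $A$ regarded as a
discrete group, that are additive under block sum.

Let $\M=\M^{\GL}(A\otimes B)$. By Lemma~\ref{lem:free}, $\M$ is the
increasing union over $l$ of the submonoids formed by the families that
are free on $J_k$ for all $k\ge l$. The $w_k$ thus assemble to a
homomorphism
\[
w\colon H_1(\M)\longrightarrow\prod_kA\Big/\bigoplus_kA .
\]
By additivity, $w$ is unchanged by translation by any element of
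$\pi_0\M$. The group completion theorem \cite{ms} identifies
$H_*(\Omega^\infty\KG(A\otimes B))$ with $H_*(\M)[(\pi_0\M)^{-1}]$. So
$w$ vanishes on every loop that becomes trivial in
$\pi_1\KG(A\otimes B)$.

The loop $\gamma$ lies in $Q^k_{16}$ for every $k$. Along it, a free
module of rank one crosses $J'_k$ once upward, with
$\tr_A\rho(z)=z$, and once downward, with $\tr_A\rho(z)=0$. Hence
$w_k(\gamma)=\pm z$ for every $k$, and $w(\gamma)\ne0$.
\end{proof}

\end{document}
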